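\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{MCorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ANdim}{\dim_{\mathrm{AN}}}
\newcommand{\Z}{\mathbb Z}

\title[Systolic complexes with almost flat intervals]{Systolic complexes with almost flat intervals have Assouad--Nagata dimension at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
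Blufstein, Chepoi, Gui, and Osajda proved that systolic complexes with almost flat intervals have Assouad--Nagata dimension at most $676$. We give a short elementary proof of their theorem, which also lowers the bound to the optimal value $2$. We map the complex to $\Z^2$ by counting the vertices at which geodesics to a base vertex can branch, and pull back a standard cover of $\Z^2$. The bound $2$ follows for $2$-dimensional systolic complexes and for tame simply connected graphical $C(3)$--$T(6)$ small cancellation complexes, as those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Gromov's \emph{asymptotic dimension} \cite{Gr} measures how many sets of a uniformly bounded cover have to meet a ball of a prescribed radius. The \emph{Assouad--Nagata dimension} \cite{As,LS} asks in addition that the diameters of the sets be linear in that radius, and so it bounds the asymptotic dimension from above. It is finite for several classes of nonpositively curved spaces, such as products of finitely many trees and Euclidean buildings \cite{LS}.

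\emph{Systolic complexes} \cite{Ch00,JS} are a simplicial model of nonpositive curvature. Their $1$-skeleta are the \emph{bridged graphs} of \cite{SC,FJ}. It is not known whether all groups acting geometrically on systolic complexes have finite asymptotic dimension. Recently Blufstein, Chepoi, Gui, and Osajda \cite{BCGO} singled out the systolic complexes with \emph{almost flat intervals} (Definition~\ref{d:afi}) and bounded their Assouad--Nagata dimension by $676$. We give a simpler proof of that result, with a better constant.

\begin{mtheorem}
Every systolic complex with almost flat intervals has Assouad--Nagata dimension at most $2$.
\end{mtheorem}

Neither local finiteness nor finite dimension is assumed. The bound is attained by the equilateral triangulation of the plane, which is quasi-isometric to $\Z^2$. The next two corollaries replace the constants $338$ and $676$ of \cite{BCGO} by the value conjectured there \cite[Question~5.4]{BCGO}.

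\begin{MCorollary}\label{c:2dim}
Every $2$-dimensional systolic complex has Assouad--Nagata dimension at most $2$.
\end{MCorollary}

\begin{MCorollary}\label{c:c3t6}
Every tame simply connected graphical $C(3)$--$T(6)$ small cancellation complex has Assouad--Nagata dimension at most $2$.
\end{MCorollary}

The proof in \cite{BCGO} decomposes each interval into planar pieces and chains of tetrahedra. It then builds compatible nets in all intervals issuing from a base vertex, using spheres for the normal cube path distance (``wedges''). Finally, it combines these nets with a convergence theorem for normal clique paths \cite{Fit} to verify a version of the criterion of Arzhantseva, Niblo, Wright, and Zhang \cite{ANWZ}.

Our proof needs none of these steps. We use the hypothesis only to see that each vertex has at most two neighbours closer to the base vertex. Call a vertex a \emph{fork} if it has two, and let $f(x)$ be the least number of forks on a geodesic from $x$ to the base vertex. Together with the distance to the base vertex, $f$ gives a Lipschitz map to $\Z^2$. Three short inductions show that a path with small image has close endpoints (Proposition~\ref{p:light}). Hence a cover of $\Z^2$ by squares pulls back to the required cover.

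Several ideas come from earlier work. Pulling back a cover along a folding map and splitting the preimages is the method used for buildings by Lang and Schlichenmaier \cite[Section~3]{LS} and by Dymara and Schick \cite{DS}. The maps for which our last step works are the \emph{Lipschitz light} maps of Cheeger and Kleiner \cite{CK}; see David \cite{Da} for their relation to the Assouad--Nagata dimension. The induction in Proposition~\ref{p:light} is that of Newman's diamond lemma \cite{Ne}. From \cite{BCGO} we take the use of a base vertex and of oblique edges, and the function $f$ was suggested by the wedges constructed there. What is new is the function $f$ and the proof that it yields a Lipschitz light map.

\section{Preliminaries}\label{s:prelim}

\subsection{Assouad--Nagata dimension}
Graphs are simplicial and connected, and paths may repeat vertices. We write $x\sim y$ for adjacent vertices. As in \cite{BCGO}, the metric space attached to a graph or a complex is its vertex set $V$ with the edge-path metric $d$. The closed ball of radius $\ell$ about $x$ is $B_\ell(x)$.

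\begin{definition}\label{d:AN}
A graph $G$ has \emph{Assouad--Nagata dimension} at most $N$, written $\ANdim G\le N$, if there is a constant $C$ with the following property. For each integer $\ell\ge1$, the set $V$ has a cover by sets of diameter at most $C\ell$ such that every ball of radius $\ell$ meets at most $N+1$ of them.
\end{definition}

For graphs, this dimension is a quasi-isometry invariant.

\subsection{Bridged graphs and systolic complexes}
A graph is \emph{bridged} if it has no isometric cycle of length greater than $3$. A flag simplicial complex is \emph{systolic} if its $1$-skeleton is bridged.

Let $G$ be a bridged graph with a base vertex $x_0$, and put $|x|=d(x_0,x)$. A \emph{parent} of $x$ is a neighbour $p$ of $x$ with $|p|=|x|-1$. The set of parents of $x$ is denoted by $P(x)$; it is empty only for $x=x_0$. We need three standard facts.
\begin{itemize}
\item[(B1)] $G$ has no induced cycle of length $4$ or $5$.
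\item[(B2)] Any two distinct parents of a vertex are adjacent.
\item[(B3)] If $x\sim y$ and $|x|=|y|$, then $x$ and $y$ have a common parent.
\end{itemize}
Fact (B1) holds because such a cycle would be isometric. Fact (B2) follows from the convexity of balls in bridged graphs \cite{SC,FJ}: two non-adjacent parents of $x$ would be joined by a geodesic through $x$, which leaves $B_{|x|-1}(x_0)$. Fact (B3) is the \emph{triangle condition} for bridged graphs \cite{Ch89}; see also \cite{Ch00,JS}. By (B2) and (B3), two distinct parents of a vertex always have a common parent.

An edge is \emph{oblique} if it joins a vertex to one of its parents, and a path is \emph{oblique} if all its edges are. By (B3), every other edge can be replaced by two oblique ones. Thus
\begin{equation}\label{e:oblique}
\text{any two vertices $x,y$ are joined by an oblique path of length at most $2d(x,y)$.}
\end{equation}

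\subsection{Almost flat intervals}
For vertices $u,v$ and $0\le k\le d(u,v)$, the \emph{level} $L_k(u,v)$ is the subgraph induced by the vertices at distance $k$ from $u$ and $d(u,v)-k$ from $v$.

\begin{definition}[\cite{BCGO}]\label{d:afi}
A systolic complex has \emph{almost flat intervals} if every level $L_k(u,v)$ is a path graph.
\end{definition}

\begin{lemma}\label{l:two}
In a systolic complex with almost flat intervals, every vertex has at most two parents, for any choice of $x_0$.
\end{lemma}

\begin{proof}
For $x\ne x_0$, the set $P(x)$ induces the level $L_{|x|-1}(x_0,x)$. This is a path graph by assumption and a complete graph by (B2).
\end{proof}

\section{The case of two parents}\label{s:proof}

In view of Lemma~\ref{l:two}, it is enough to prove the following.

\begin{theorem}\label{t:two}
Let $G$ be a bridged graph with a base vertex $x_0$ such that every vertex has at most two parents. Then $\ANdim G\le2$, with $C=72$ in Definition~\ref{d:AN}.
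\end{theorem}

Fix such $G$ and $x_0$. A \emph{fork} is a vertex with two parents. Define $f\colon V\to\Z$ recursively by $f(x_0)=0$ and
\[
f(x)=\begin{cases}
f(p) & \text{if } P(x)=\{p\},\\
1+\min\{f(p),f(q)\} & \text{if $x$ is a fork and } P(x)=\{p,q\},
\end{cases}
\]
and put
\[
h(x)=|x|-2f(x).
\]
For example, in the triangulated plane let $x=x_0+ae_1+be_2$, where $a,b\ge0$ and $e_1,e_2$ are edge vectors at angle $\pi/3$. Then $f(x)=\min\{a,b\}$ and $h(x)=|a-b|$, so the map $(f,h)$ folds the plane onto a sector.

\begin{lemma}\label{l:lip}
If $p$ is a parent of $x$, then $f(x)-f(p)\in\{0,1\}$. Consequently, each of $f$ and $h$ changes by at most $1$ along an oblique edge.
\end{lemma}

\begin{proof}
We use induction on $|x|$, and we may assume that $x$ is a fork, with parents $p,q$. Let $w$ be a common parent of $p$ and $q$. By induction, $f(p)$ and $f(q)$ belong to $\{f(w),f(w)+1\}$. Hence $\min\{f(p),f(q)\}$ equals $f(p)-1$ or $f(p)$, as required. It follows that $h(x)-h(p)=\pm1$.
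\end{proof}

The next lemma computes $f$ at the bottom of a diamond.

\begin{lemma}\label{l:diamond}
Let $x$ be a fork whose parents $p,q$ satisfy $P(p)\ne P(q)$, and let $w$ be a common parent of $p$ and $q$. Then $f(w)=f(x)-1$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (x) at (0,3);
\coordinate (p) at (-0.7,2);
\coordinate (q) at (0.7,2);
\coordinate (pp) at (-1.4,1);
\coordinate (w) at (0,1);
\coordinate (qq) at (1.4,1);
\coordinate (u) at (-0.7,0);
\coordinate (v) at (0.7,0);
\draw (x)--(p)--(pp)--(u)--(w)--(p);
\draw (x)--(q)--(qq)--(v)--(w)--(q);
\draw[gray] (p)--(q) (pp)--(w)--(qq) (u)--(v);
\foreach \n in {x,p,q,pp,w,qq,u,v} \fill (\n) circle (1.8pt);
\node[above] at (x) {$x$};
\node[left] at (p) {$p$};
\node[right] at (q) {$q$};
\node[left] at (pp) {$p'$};
\node[right] at (qq) {$q'$};
\node at (0,1.45) {$w$};
\node[left] at (u) {$u$};
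\node[right] at (v) {$v$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{l:diamond}. Parents are drawn one row lower.}
\label{f:diamond}
\end{figure}

\begin{proof}
We use induction on $|x|$. We have to show that $f(w)=\min\{f(p),f(q)\}$. By Lemma~\ref{l:lip}, this can fail only if
\[
f(p)=f(q)=f(w)+1,
\]
so assume these equalities. Then $p$ and $q$ are forks, say $P(p)=\{p',w\}$ and $P(q)=\{w,q'\}$, where $p'\ne q'$ by hypothesis; see Figure~\ref{f:diamond}.

Since $p'\notin P(q)$ and $q'\notin P(p)$, we have $p'\nsim q$ and $q'\nsim p$. Also $p'\nsim q'$, since otherwise $p',p,q,q'$ would induce a $4$-cycle. A common parent of $p'$ and $q'$ would be too close to $x_0$ to be adjacent to $p$ or $q$, so together with $p',p,q,q'$ it would induce a $5$-cycle. By (B1), therefore, $P(p')\cap P(q')=\emptyset$.

Choose a common parent $u$ of $p'$ and $w$, and a common parent $v$ of $w$ and $q'$. Then $u\notin P(q')$ and $v\notin P(p')$. Hence $w$ is a fork, and $P(w)=\{u,v\}$ differs from both $P(p')$ and $P(q')$. The induction hypothesis thus applies to the forks $p$ and $q$, and gives
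\[
f(u)=f(p)-1=f(w),\qquad f(v)=f(q)-1=f(w).
\]
This contradicts $f(w)=1+\min\{f(u),f(v)\}$.
\end{proof}

\begin{proposition}\label{p:light}
Suppose that $x$ and $y$ are joined by an oblique path on which each of the functions $f$ and $h$ takes values in an interval of length $r$. Then $d(x,y)\le 6r+2$.
\end{proposition}

\begin{proof}
Let $s$ and $t$ be the minima of $f$ and $h$ on the path. The path is contained in
\[
Q=\{z\in V: f(z)\ge s,\ h(z)\ge t\}.
\]
A \emph{descent} from $z\in Q$ is obtained by passing repeatedly to a parent lying in $Q$, until we reach a vertex $z^*$ with no parent in $Q$. We claim that the set
\[
T(z):=P(z^*)
\]
does not depend on the descent. We use induction on $|z|$. The inductive step is immediate unless $z$ has two parents $p,q$ in $Q$, in which case we must check that $T(p)=T(q)$.

Suppose first that $P(p)\ne P(q)$, and let $w$ be a common parent of $p$ and $q$. By Lemma~\ref{l:diamond},
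\[
f(w)=f(z)-1=\min\{f(p),f(q)\}\ge s,\qquad
h(w)=(|z|-2)-2(f(z)-1)=h(z)\ge t.
\]
So $w\in Q$, and $T(p)=T(w)=T(q)$. Suppose now that $P(p)=P(q)$. If this set contains a vertex $w\in Q$, then again $T(p)=T(w)=T(q)$. If it does not, then $T(p)=P(p)=P(q)=T(q)$. The claim is proved.

By the claim, $T$ takes the same value at the two ends of any oblique edge in $Q$. Hence $T(x)=T(y)$, that is, descents from $x$ and $y$ end at vertices $x^*$ and $y^*$ with the same parents. Either $x^*=y^*=x_0$ or they have a common neighbour, so $d(x^*,y^*)\le2$. Since $x^*\in Q$, we have $|x^*|=2f(x^*)+h(x^*)\ge 2s+t$, and therefore
\[
d(x,x^*)=|x|-|x^*|\le 2\bigl(f(x)-s\bigr)+\bigl(h(x)-t\bigr)\le 3r.
\]
In the same way $d(y,y^*)\le3r$, and so $d(x,y)\le 6r+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Fix an integer $\ell\ge1$. For $i=0,1,2$, let
\[
A_i=\bigl\{n\in\Z:\lfloor n/(4\ell)\rfloor\not\equiv i \pmod 3\bigr\},\qquad
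V_i=\{x\in V: f(x)\in A_i,\ h(x)\in A_i\}.
\]
The set $A_i$ consists of \emph{blocks} of $8\ell$ consecutive integers, and elements of different blocks differ by more than $4\ell$. Every integer lies outside exactly one $A_i$, so every vertex lies in at least one $V_i$.

Partition each $V_i$ into the classes of the equivalence relation on $V_i$ generated by $d(x,y)\le2\ell$. The classes of the three partitions cover $V$. A ball of radius $\ell$ meets at most one class of each partition, hence at most three classes in all.

It remains to bound the diameter of a class. Let $x,y\in V_i$ with $d(x,y)\le2\ell$. By \eqref{e:oblique}, they are joined by an oblique path of length at most $4\ell$. By Lemma~\ref{l:lip}, the values $f(x)$ and $f(y)$ lie in the same block of $A_i$, and along this path $f$ stays within $2\ell$ of that block. The same is true for $h$. By concatenation, any two vertices of a class are joined by an oblique path on which each of $f$ and $h$ takes values in an interval of length $12\ell$. In fact the length $12\ell-1$ suffices, as a block has diameter $8\ell-1$. By Proposition~\ref{p:light}, the class has diameter at most $6(12\ell-1)+2<72\ell$.
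\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose any base vertex, and apply Lemma~\ref{l:two} and Theorem~\ref{t:two} to the $1$-skeleton.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:2dim}]
By (B2) and flagness, a vertex together with its parents spans a simplex. In dimension $2$ there are thus at most two parents, and Theorem~\ref{t:two} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:c3t6}]
We repeat the reduction from \cite{BCGO}; see Section~2.4 there for the definitions. The \emph{thickening} of a simply connected graphical $C(3)$--$T(6)$ complex is the flag complex obtained by turning the vertex set of each relator into a clique. It is systolic and has almost flat intervals \cite{Fit}. By definition, the complex is \emph{tame} if it is quasi-isometric to its thickening. The Main Theorem and quasi-isometry invariance finish the proof.
\end{proof}

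\section{Final remarks and open questions}\label{s:final}

\begin{remark}
The bounds in \cite[Corollaries 2 and 3]{BCGO}, on $C(3)$--$T(6)$ groups and on classical $C(3)$--$T(6)$ complexes, are derived there from the cases treated in our Main Theorem and Corollary~\ref{c:2dim}. The same derivations now give the constant $2$.
\end{remark}

\begin{remark}
The map $F=(f,h)\colon V\to\mathbb R^2$ does not depend on the scale, and it is Lipschitz light in the sense of \cite{CK,Da}. Indeed, it is $2$-Lipschitz for the sup norm, by \eqref{e:oblique} and Lemma~\ref{l:lip}. Let $r\ge1$, and let $W\subseteq\mathbb R^2$ have diameter at most $r$. A chain in $F^{-1}(W)$ with steps of length at most $r$ can be filled in to an oblique path whose image stays within $r$ of $W$. By Proposition~\ref{p:light}, its ends are at distance at most $18r+2\le20r$. For $r<1$ such chains are constant. So the graphs of Theorem~\ref{t:two} also have Lipschitz dimension at most $2$.
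\end{remark}

In a systolic complex of dimension $n$, every vertex has at most $n$ parents. Lemma~\ref{l:diamond} depends on there being at most two, and we do not know a substitute for it in general.

\begin{question}
Let $n\ge3$, and let $G$ be a bridged graph with a base vertex such that every vertex has at most $n$ parents. Is $\ANdim G$ finite?
\end{question}

A positive answer would show that all systolic groups have finite Assouad--Nagata dimension, which is asked in \cite[Question~5.5]{BCGO}.

\end{document}
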